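\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Co}{\mathbb C}
\newcommand{\Ro}{\mathbb R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Le}{\mathcal L}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}

\title{The Serre Problem for Bundles with Bounded Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We find a necessary and sufficient condition for a holomorphic bundle over a
Stein manifold to be Stein when its fibre is a bounded pseudoconvex domain
$D\subset\Co^{n}$ with $0<b_{n}(D)<\infty$. For arbitrary bounded pseudoconvex
fibres we prove that the condition is sufficient, and that Siu's conjecture,
which is false in general, holds over thin bases.
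\end{abstract}

\section{Introduction.}
Let $E\to M$ be a locally trivial holomorphic bundle whose base and fibre are
Stein manifolds. In 1953 Serre [Se] asked whether $E$ must be Stein. The class of
fibres for which this is always so is denoted by $\mathcal S$. It contains all open
Riemann surfaces [Mo], but not $\Co^{2}$, see [Sk] and [De]. A bounded
pseudoconvex domain $D\subset\Co^{n}$ belongs to $\mathcal S$ if its boundary is
smooth [Ste], [DF]. Siu [Si] proved that $D\in\mathcal S$ if the Betti number
$b_{1}(D)$ is zero, and conjectured that this restriction is unnecessary.
C\oe ur\'e and L\oe b [CL] disproved the conjecture by means of a Reinhardt domain
in $\Co^{2}$ with $b_{1}=2$. (For recent uses of their bundle see [P], [KO].)
This left two problems, both stated in [Z]: to characterize the bounded domains
in $\mathcal S$, and to decide which bundles with a given bounded fibre are Stein.
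To our knowledge, exact answers have been obtained only for Reinhardt domains,
see [PZ], [OZ], [Z]. The strongest is due to Zaffran [Z]. A bundle over the annulus
$$
A_{m}:=\{1<|t|<e^{m}\}
$$
with a pseudoconvex Reinhardt fibre in $(\Co^{*})^{n}$ and monodromy $z\mapsto z^{B}$,
$B\in GL_{n}(\mathbb Z)$, is Stein if and only if $m\log R\leq 2\pi^{2}$, where $R$
is the larger of the spectral radii of $B$ and $B^{-1}$. In particular the
C\oe ur\'e--L\oe b bundle becomes Stein over thin annuli, and Zaffran suggested a
reformulation of Siu's conjecture on the basis of his theorem.

Below we solve the second problem, over an arbitrary Stein base, for all bounded
pseudoconvex $D\subset\Co^{n}$ with $0<b_{n}(D)<\infty$. We solve the first one
when in addition $b_{1}(D)<\infty$. For the remaining domains our criterion is
sufficient but in general not necessary. We also prove, with no condition on
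the topology of $D$, that Siu's conjecture is true over thin bases.
The main tool comes from Brudnyi's proof of the Hartogs theorem on
coverings [Br]. Over a compact part of a Stein manifold, the distance function
of a covering differs by a bounded amount from a holomorphic function $g$,
and $\exp(-e^{\kappa g})$ can then be used to damp fast growth. Here the growth
to be damped is that of the monodromy.

Let $M$ be a connected Stein manifold, $r:M'\to M$ its universal covering,
$\Gamma$ the deck group, and $D\subset\Co^{n}$ a bounded pseudoconvex domain. Fix
$o\in M'$ and $z_{0}\in D$. Every holomorphic bundle over $M$ with fibre $D$ is
flat [R]. That is,
$$
E=(M'\times D)/\Gamma\ ,
$$
where $\Gamma$ acts diagonally through a homomorphism $\Gamma\to\Aut(D)$. We use the
same letter for $\gamma\in\Gamma$ and for its image. For $f\in\Aut(D)$ put
$$
J_{f}:=\det f',\qquad \ell(f):=1+\log^{+}\frac{1}{|J_{f}(z_{0})|}\ ,\qquad
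\nu(f):=\Big[\frac{d\arg J_{f}}{2\pi}\Big]\in H^{1}(D,\Ro)\ .
$$
Thus $\nu(f)$ records the winding numbers of the Jacobian. By the chain rule
\begin{equation}\label{coc}
\nu(f_{1}f_{2})=f_{2}^{*}\nu(f_{1})+\nu(f_{2})\ .
\end{equation}
For a domain $S\subset\subset M$ containing $r(o)$, let $S'$ be the component of
$r^{-1}(S)$ containing $o$, and let $\Gamma_{S}\subset\Gamma$ be its stabilizer. We call
$\lambda:\Gamma\to[0,\infty)$ {\em admissible} if for every such $S$ there are a
positive plurisuperharmonic function $\phi\not\equiv\infty$ on $S'$ and a
neighbourhood $U\subset S'$ of $o$ such that
$$
\phi\geq\lambda(\gamma)\ \ {\rm on}\ \ \gamma U\ \ \ {\rm for\ all}\ \ \
\gamma\in\Gamma_{S}\ .
$$
This notion involves the base only. Consider the conditions
\begin{itemize}
\item[(1)] the function $\gamma\mapsto\ell(\gamma)$ is admissible;
\item[(2)] $b_{1}(D)<\infty$, and $\gamma\mapsto\|\nu(\gamma)\|$ is admissible for a
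norm on $H^{1}(D,\Ro)$.
\end{itemize}

\begin{Th}\label{te1}
Each of the conditions (1), (2) implies that $E$ is Stein. Conversely, if
$0<b_{n}(D)<\infty$ and $E$ is Stein, then (1) holds, and so does (2) provided that
$b_{1}(D)<\infty$.
\end{Th}

Fix a Hermitian metric on $M$ and write $\Le u(v)$ for the Levi form of $u$ on a
vector $v$. A compact set $X\subset M$ is {\em $B$-regular} [Sib] if for every $A>0$
there is a smooth function $u$ near $X$ with $0\leq u\leq 1$ and
$\Le u(v)\geq A|v|^{2}$.

\begin{Th}\label{te2}
Let $D$ and $E$ be arbitrary. Every $B$-regular compact set $X\subset M$ has a
neighbourhood such that $E$ is Stein over each Stein open subset of this neighbourhood.
\end{Th}

\begin{Rem}\label{re1}
{\em (A) Compact totally real submanifolds are $B$-regular, and so are compact
countable unions of $B$-regular sets [Sib]. An example is the skeleton of a strictly
plurisubharmonic Morse exhaustion of $M$ with finitely many critical points. It has
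arbitrarily small Stein neighbourhoods isotopic to $M$, see [CE, Chapter 8].
Hence such an $M$ can be shrunk by an isotopy to a domain over which $E$ is Stein.\\
(B) The use of Jacobians and of their holomorphic logarithms in the Serre problem
goes back to Siu [Si], and that of an invariant metric to Mok [Mo]. On a strip,
doubly exponential damping occurs in [Z]. The period over an $n$-cycle used below
takes the place of the Laurent coefficients in [Z].}
\end{Rem}

For $f\in\Aut(D)$ let $E_{m}(f)$ be the bundle over $A_{m}$ with monodromy $f$. Let
$d_{D}$ be the Kobayashi distance, normalized to be $\frac12\log\frac{1+t}{1-t}$ between
$0$ and $t>0$ in the unit disc. By (\ref{coc}) the span $V\subset H^{1}(D,\Ro)$ of the
classes $\nu(f)$, $f\in\Aut(D)$, is invariant under $\Aut(D)$. If $b_{1}(D)<\infty$,
let $R(f)$ be the larger of the spectral radii of $f^{*}$ and $(f^{*})^{-1}$ on $V$,
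with $R(f)=1$ if $V=0$.

\begin{Cor}\label{c1}
(a) $E_{m}(f)$ is Stein if $m\cdot d_{D}(z,f(z))\leq\pi^{2}$ for some $z\in D$.\\
(b) Let $b_{1}(D)<\infty$. Then $E_{m}(f)$ is Stein if $m\log R(f)\leq 2\pi^{2}$.
If $0<b_{n}(D)<\infty$, this inequality is also necessary.
\end{Cor}

\begin{Cor}\label{c2}
(a) Let $b_{1}(D)<\infty$. If $R(f)=1$ for all $f\in\Aut(D)$, then $D\in\mathcal S$.
If $0<b_{n}(D)<\infty$, the converse is true.\\
(b) If $b_{1}(D)\leq 1$, then $D\in\mathcal S$.\\
(c) A bounded pseudoconvex Reinhardt domain belongs to $\mathcal S$ if and only if the
exponent matrices of its monomial automorphisms have all their eigenvalues on the
unit circle.
\end{Cor}

The C\oe ur\'e--L\oe b domain shows that the bounds in Corollary \ref{c1}(a) and
Corollary \ref{c2}(b) are sharp. Statement (c) was proved in [PZ], [OZ] for
$n\leq 3$, and in [Z] for domains in $(\Co^{*})^{n}$. The general case is
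conjectured in [Z, Section 1.1].

\section{Proofs.}
{\bf 2.1. Proof of Theorem \ref{te1}.}
Embed $M$ as a closed submanifold of some $\Co^{d}$, and give $M$ and $M'$ the induced
metrics. Let $\Phi$ be a smooth strictly plurisubharmonic exhaustion of $M$. Take a
regular value $t>\Phi(r(o))$, and let $S$ be the component of $\{\Phi<t\}$ containing
$r(o)$. Then $S$ is Stein and $\Gamma_{S}$ is finitely generated. From now on
$\gamma,\alpha$ range over $\Gamma_{S}$, and $|\gamma|$ is the word length for a finite
symmetric set of generators. Constants never depend on $\gamma$ or $\alpha$.

For an open set $N\subset S$ put $N':=S'\cap r^{-1}(N)$, so that
$E|_{N}=(N'\times D)/\Gamma_{S}$. If $N\subset\subset S$, then $N'\subset\Gamma_{S}K$ for a
compact set $K\subset S'$. For $t'<t$ close to $t$, the set $T=S\cap\{\Phi<t'\}$ is a Stein
domain containing $r(o)$, and its inclusion in $S$ is a homotopy equivalence. In
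particular $T'$ is connected. We call such domains $T$ {\em inner}.

The first lemma is Brudnyi's approximation theorem, see [Br, (2.1)], written for the
word length. We recall his argument.

\begin{Lm}\label{le1}
There is $g\in\mathcal O(S')$ such that for every compact $K\subset S'$
\begin{equation}\label{g}
\big|g(\gamma w)-|\gamma|\big|\leq C_{K}\ ,\qquad |dg(\gamma w)|\leq C_{K}\ ,\qquad w\in K .
\end{equation}
\end{Lm}
{\bf Proof.} Cover $S$ by coordinate balls $B_{i}$ and choose a sheet
$\widetilde B_{i}\subset S'$ over each of them. Define $g_{i}$ on $B_{i}'$ by
$g_{i}=|\gamma|$ on $\gamma\widetilde B_{i}$. The differences $g_{i}-g_{j}$ are locally
constant. They are bounded on each fibre of $r$, because
$\big||\gamma\alpha|-|\gamma|\big|\leq|\alpha|$. So they form a holomorphic cocycle with
values in the flat Banach bundle over $S$ with fibres $l_{\infty}(S'\cap r^{-1}(x))$.
A holomorphic Banach vector bundle on a Stein manifold has trivial first
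cohomology [Bu]. Hence $g_{i}-g_{j}=h_{i}-h_{j}$, where $h_{i}\in\mathcal O(B_{i}')$ is bounded
over compact subsets of $B_{i}$. The function $g:=g_{i}-h_{i}$ satisfies the first
estimate. The second follows from Cauchy's inequalities.\quad$\Box$

\medskip
For an inner domain $T$ choose $\kappa>0$ with $\kappa|\im g|\leq\pi/3$ on $T'$. As in [Br],
put $G:=\exp(-e^{\kappa g})$. For compact $K\subset T'$ there is $c_{K}>0$ with
\begin{equation}\label{G}
-\log|G(\gamma w)|=\re e^{\kappa g(\gamma w)}\geq c_{K}e^{\kappa|\gamma|},\qquad w\in K .
\end{equation}

We turn to the fibre. By [CY] and [MY] there is a unique smooth strictly
plurisubharmonic function $\psi$ on $D$ such that $\det(\psi_{j\bar k})=e^{\psi}$ and the
metric $(\psi_{j\bar k})$ is complete. Moreover, by [MY],
$e^{\psi}\geq c\,(\delta_{D}\log\delta_{D})^{-2}$ near the boundary, where $\delta_{D}$ is the
boundary distance. So $\psi$ is an exhaustion. Uniqueness gives
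\begin{equation}\label{psi}
\psi\circ f=\psi-2\log|J_{f}|\ ,\qquad f\in\Aut(D)\ .
\end{equation}

\begin{Lm}\label{le2}
For every compact $L\subset D$ there is $C_{L}$ such that for all $f\in\Aut(D)$
\begin{equation}\label{J}
C_{L}^{-1}\ell(f)-C_{L}\leq-\log|J_{f}|\leq C_{L}\ell(f)\ ,\qquad
|\psi\circ f|\leq C_{L}\ell(f)\qquad{\rm on}\ L .
\end{equation}
There is $a>0$ with $\ell(\gamma)\leq e^{a|\gamma|}$. If $b_{1}(D)<\infty$, then
$\|\nu(f)\|\leq C\ell(f)$.
\end{Lm}
{\bf Proof.} Take a domain $D_{0}\subset\subset D$ containing $L$ and $z_{0}$. Since $D$ is
bounded, $|J_{f}|\leq e^{A}$ on $D_{0}$ with $A\geq0$ independent of $f$. The function
$A+1-\log|J_{f}|$ is positive and pluriharmonic on $D_{0}$, and its value at $z_{0}$ lies
between $\ell(f)$ and $(A+1)\ell(f)$. Harnack's inequality and (\ref{psi}) give (\ref{J}).

For a generator $s$ we have $J_{\gamma s}(z_{0})=J_{\gamma}(sz_{0})J_{s}(z_{0})$. Hence
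$\ell(\gamma s)\leq C\ell(\gamma)$ by (\ref{J}), which gives the second assertion.
Finally, $\|\nu(f)\|$ is bounded in terms of the periods of $d\arg J_{f}$ over finitely
many fixed loops. These are $O(\ell(f))$ by (\ref{J}) and the gradient estimate for
harmonic functions.\quad$\Box$

\medskip
\noindent{\bf Necessity.} Suppose that $E$ is Stein and $0<b_{n}(D)<\infty$. Let
$Z_{1},\dots,Z_{p}$ be smooth cycles which form a basis of $H_{n}(D,\Co)$, and write
$dz=dz_{1}\wedge\dots\wedge dz_{n}$. Since $D$ is Stein, each class in $H^{n}(D,\Co)$ is
represented by a holomorphic $n$-form [Se]. So $\int_{Z_{1}}F_{0}\,dz\neq0$ for some
$F_{0}\in\mathcal O(D)$. Extend $F_{0}$ holomorphically from the fibre over $r(o)$ to $E$.
This gives $F\in\mathcal O(M'\times D)$ with $F(\gamma w,\gamma z)=F(w,z)$ and
$F(o,\cdot)=F_{0}$. The period
$$
I(w):=\int_{Z_{1}}F(w,z)\,dz
$$
is holomorphic on $M'$, and $I(o)\neq0$.

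The cycle $\gamma^{-1}Z_{1}$ is homologous to $\sum m_{j}(\gamma)Z_{j}$, where
$|m_{j}(\gamma)|\leq e^{b|\gamma|}$ for some $b>0$. Holomorphic $n$-forms on $D$ are closed, so
$$
I(\gamma w)=\int_{\gamma^{-1}Z_{1}}F(\gamma w,\gamma z)J_{\gamma}(z)\,dz
=\sum_{j=1}^{p}m_{j}(\gamma)\int_{Z_{j}}F(w,z)J_{\gamma}(z)\,dz\ .
$$
By (\ref{J}) there is $c>0$ such that for every compact $K\subset S'$
$$
-\log|I(\gamma w)|\geq c\,\ell(\gamma)-b|\gamma|-C_{K}\ ,\qquad w\in K .
$$
Given a domain $S_{0}\subset\subset M$ containing $r(o)$, take $S\supset\supset S_{0}$ and a
compact neighbourhood $K$ of $o$ with $S_{0}'\subset\Gamma_{S}K$. By (\ref{g}), for large $C$
the plurisuperharmonic function
$$
c^{-1}\big(-\log|I|+b\re g+C\big)
$$
is at least $\ell(\gamma)$ on every $\gamma K$. In particular it is positive on $S_{0}'$.
This proves (1). If $b_{1}(D)<\infty$, then (2) follows by Lemma \ref{le2}.

\medskip
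\noindent{\bf Sufficiency.} It is enough to prove the following.

\smallskip
\noindent{\bf Claim.} {\em Under (1) or (2), $E$ is Stein over every inner domain of
every $S$.}

\smallskip
Indeed, $M$ is then exhausted by components $M_{1}\subset M_{2}\subset\dots$ of sublevel
sets of $\Phi$ such that every $E|_{M_{j}}$ is Stein. The manifold $E|_{M_{j}}$ is a
component of a sublevel set of the plurisubharmonic function $\Phi$ on $E|_{M_{j+1}}$.
So it is Runge there, see [H, Section 5.2], and $E$ is Stein by [St].

The Claim will be deduced from the next lemma, in which $T$ is an inner domain.

\begin{Lm}\label{le3}
Let $N\subset T$ be open, let $\Theta$ be smooth and strictly plurisubharmonic on
$N'\times D$, and let $H\in\mathcal O(N'\times D)$. Assume that for some $b>0$ and all compact
$K\subset N'$, $L\subset D$
\begin{itemize}
\item[(i)] $\Theta(\gamma w,\gamma z)\to-\infty$ as $|\gamma|\to\infty$, uniformly on
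$K\times L$;
\item[(ii)] $|H(\gamma w,\gamma z)|\leq C_{K,L}\,e^{b|\gamma|}$ on $K\times L$;
\item[(iii)] $\Theta(w,z)\geq\psi(z)-|H(w,z)|-C_{K}$ on $K\times D$.
\end{itemize}
Then $E|_{N_{0}}$ is Stein for every Stein open set $N_{0}\subset\subset N$.
\end{Lm}
{\bf Proof.} Put
$$
\Psi(w,z):=\max_{\gamma}\Theta(\gamma w,\gamma z)+
\sum_{\gamma}|G(\gamma w)H(\gamma w,\gamma z)|^{2} .
$$
By (i) the maximum is locally taken over a finite set. By (ii) and (\ref{G}) the
series converges locally uniformly. Thus $\Psi$ is continuous, strictly
plurisubharmonic and invariant, and it descends to $E|_{N}$. Keeping only the terms with
$\gamma=1$, we get on $K\times D$
$$
\Psi\geq\psi-|H|+c_{K}|H|^{2}-C_{K}\geq\psi-C_{K}'\ .
$$
Therefore $\Psi$ is bounded below and proper on the part of $E$ over $\overline{N}_{0}$.
Adding a smooth plurisubharmonic exhaustion of $N_{0}$ gives a continuous strictly
plurisubharmonic exhaustion of $E|_{N_{0}}$. Hence this manifold is Stein [N].\quad$\Box$

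\medskip
The constants in (\ref{J}) depend on $L$. To obtain (i) we therefore need a majorant
which grows strictly faster than the given admissible function.

\begin{Lm}\label{le4}
Let $\lambda$ be admissible and let $T$ be an inner domain. There are $\epsilon>0$ and a
smooth positive function $\phi$ on $T'$ such that $\Le\phi(v)\leq-\epsilon\phi|v|^{2}$
and, for every compact $K\subset T'$,
$$
\phi(\gamma w)\geq c_{K}\big(1+|\gamma|+\lambda(\gamma)\big)^{1+\epsilon},\qquad w\in K .
$$
\end{Lm}
{\bf Proof.} Write $\Lambda(\gamma):=1+|\gamma|+\lambda(\gamma)$ and take an inner domain
$T_{*}\supset\supset T$. Add $\re g+C$ to the majorant of $\lambda$ on $S'$ and shrink $U$.
This gives a positive plurisuperharmonic function $\phi_{1}\not\equiv\infty$ on $T_{*}'$
with $\phi_{1}\geq\Lambda(\gamma)$ on $\gamma U$.

We first regularize $\phi_{1}$. Let $\tau$ be a holomorphic retraction of a neighbourhood
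of $M$ in $\Co^{d}$ onto $M$ [DG]. Choose $s>0$ so that $\tau$ maps the Euclidean ball
$B(x,2s)$ into $T_{*}$ for all $x\in T$. For $w\in T'$ let
$\tau_{w}:B(r(w),2s)\to T_{*}'$ be the lift of $\tau$ with $\tau_{w}(r(w))=w$. Take a smooth
function $\omega\geq0$ which equals $1$ on $[0,s/2]$ and $0$ on $[s,\infty)$, and put
$$
\phi_{2}(w):=\int_{|\zeta|<s}\phi_{1}\big(\tau_{w}(r(w)+\zeta)\big)\,\omega(|\zeta|)\,dV(\zeta)\ .
$$
Near $w$ this is the restriction to $M$ of a convolution of $\phi_{1}\circ\tau_{w}$.
Hence $\phi_{2}$ is smooth, positive and plurisuperharmonic.

The mean $\mu(\varrho)$ of $\phi_{1}\circ\tau_{w}$ over the sphere of radius $\varrho$ about
$r(w)$ is nonincreasing in $\varrho$. Thus $\phi_{2}(w)\geq c\,\mu(s/2)$. Since $\omega'$ is
supported in $[s/2,s]$, we also have $|d\phi_{2}(w)|\leq C\mu(s/2)$. So there is $C_{0}\geq1$
with $|\partial\log\phi_{2}(v)|\leq C_{0}|v|$ on $T'$. Next,
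$\tau_{\gamma o}=\gamma\circ\tau_{o}$ gives $\phi_{2}(\gamma o)\geq c\Lambda(\gamma)$. As $T'$ is
connected, the gradient bound implies $\phi_{2}(\gamma w)\geq c_{K}\Lambda(\gamma)$ for $w\in K$.

We now raise the exponent by a computation in the style of [DF]. Put
$$
\chi:=e^{A|r(w)|^{2}},\qquad A:=8C_{0}^{2}+1,\qquad
\phi:=\phi_{2}^{1+\epsilon}e^{-\delta\chi},
$$
where $\delta:=1/(2\sup_{T'}\chi)$ and $\epsilon:=\delta/(4C_{0}^{2})$. For a unit vector $v$
let $p:=\partial\log\phi_{2}(v)$ and $q:=\partial\chi(v)$. Then
$\Le\log\phi_{2}(v)\leq-|p|^{2}$ and $\Le\chi(v)=A\chi+|q|^{2}/\chi$. Therefore
\begin{align*}
\frac{\Le\phi(v)}{\phi}&\leq-(1+\epsilon)|p|^{2}-\delta\Le\chi(v)+|(1+\epsilon)p-\delta q|^{2}\\
&\leq 2\epsilon C_{0}^{2}-\delta A\chi-\delta\frac{|q|^{2}}{\chi}+4\delta C_{0}|q|+\delta^{2}|q|^{2}.
\end{align*}
Here $4C_{0}|q|\leq 8C_{0}^{2}\chi+|q|^{2}/(2\chi)$ and $\delta\leq1/(2\chi)$. So the
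right-hand side is at most $2\epsilon C_{0}^{2}-\delta\chi\leq-\delta/2\leq-\epsilon$. The lower
bound for $\phi$ holds because $\delta\chi\leq1/2$.\quad$\Box$

\medskip
Assume (1), and take $\phi$ from Lemma \ref{le4} with $\lambda=\ell$. By (\ref{J}), the
functions $\Theta(w,z)=\psi(z)-\phi(w)$ and $H=0$ satisfy the hypotheses of
Lemma \ref{le3} with $N=T$. As $T$ is arbitrary, the Claim follows in this case.

Assume now (2). In this case $\psi\circ\gamma$ may grow much faster than $\nu(\gamma)$, and
we shall remove the excess by averaging. Fix inner domains
$T_{0}\subset\subset T_{1}\subset\subset T$.

\begin{Lm}\label{le5}
There is $\theta\in\mathcal O(T_{1}')$ such that $\sum_{\gamma}\theta(\gamma w)=1$ and
$|\theta(\gamma w)|\leq C_{K}|G(\gamma w)|$ for $w$ in any compact $K\subset T_{1}'$.
\end{Lm}
{\bf Proof.} By (\ref{G}) the sums $P_{k}(r(w)):=\sum_{\gamma}G(\gamma w)^{k}$, $k\geq1$,
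are holomorphic on $T$. For fixed $w$ they are the Taylor coefficients at $\zeta=0$ of
$$
\sum_{\gamma}\frac{G(\gamma w)}{1-\zeta G(\gamma w)}\ .
$$
This function is meromorphic on $\Co$ and has a pole at $1/G(w)$. Hence the $P_{k}$ have
no common zero, and finitely many of them have none on $\overline{T}_{1}$. Cartan's
theorem B gives a finite relation $\sum a_{k}P_{k}=1$ with $a_{k}\in\mathcal O(T_{1})$.
Since $|G|\leq1$, we may take $\theta:=\sum(a_{k}\circ r)G^{k}$.\quad$\Box$

\medskip
Let $\mathcal A$ be the real vector space spanned by the functions $\psi\circ\gamma$. By
(\ref{psi}) its elements have the form $t\psi+u$ with $t\in\Ro$ and $u$ pluriharmonic.
Let $[u]\in H^{1}(D,\Ro)$ be the class given by the periods of the conjugate function
of $u$, divided by $2\pi$. Let $W$ be the image of the map
$$
\mathcal A\to\Ro\oplus H^{1}(D,\Ro)\ ,\qquad t\psi+u\mapsto(t,[u])\ .
$$
The kernel consists of those elements of $\mathcal A$ which are real parts of holomorphic
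functions. So composition with $\gamma$ induces a linear right action
$\xi\mapsto\xi\gamma$ on the finite-dimensional space $W$. For the image $\xi_{0}=(1,0)$ of
$\psi$ we have
\begin{equation}\label{xi}
\xi_{0}\gamma=(1,-2\nu(\gamma))\ .
\end{equation}
Choose a linear right inverse $\sigma:W\to\mathcal A$ with $\sigma(\xi_{0})=\psi$.

\begin{Lm}\label{le6}
There are $H_{\xi}\in\mathcal O(T_{1}'\times D)$ and real functions
$\beta_{\xi}\in C^{\infty}(T_{1}')$, both $\Ro$-linear in $\xi\in W$, with the following
properties. Each $H_{\xi}$ satisfies condition (ii) of Lemma \ref{le3}, and the functions
$$
Q_{\xi}(w,z):=\sigma(\xi)(z)+\re H_{\xi}(w,z)+\beta_{\xi}(w)
$$
satisfy
\begin{equation}\label{eqv}
Q_{\xi}(\alpha w,\alpha z)=Q_{\xi\alpha}(w,z)\ .
\end{equation}
\end{Lm}
{\bf Proof.} Define $h_{\gamma,\xi}\in\mathcal O(D)$ by
$$
\re h_{\gamma,\xi}=\sigma(\xi\gamma^{-1})\circ\gamma-\sigma(\xi)\ ,\qquad
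\im h_{\gamma,\xi}(z_{0})=0\ .
$$
We first show that for some $b>0$ and every compact $L\subset D$
\begin{equation}\label{h}
|h_{\gamma,\xi}(\alpha z)|\leq C_{L}\|\xi\|\,e^{b(|\gamma|+|\alpha|)},\qquad z\in L .
\end{equation}
The space $\sigma(W)$ lies in the span of finitely many functions $\psi\circ\gamma_{j}$. So
Lemma \ref{le2} gives $|\sigma(\xi)\circ\alpha|\leq C_{L}\|\xi\|e^{a|\alpha|}$ on $L$. Also
$\|\xi\gamma^{-1}\|\leq e^{C|\gamma|}\|\xi\|$. Hence an estimate of the form (\ref{h}) holds
for the real part of $h:=h_{\gamma,\xi}$. By the gradient estimate for harmonic functions,
applied on a larger connected set, it also holds for the oscillation of $h\circ\alpha$
on $L$. Write $\alpha=s_{1}\cdots s_{k}$ with $k=|\alpha|$, and put
$\alpha_{j}=s_{1}\cdots s_{j}$. Then
$$
h(\alpha z_{0})=\re h(z_{0})+\sum_{j=1}^{k}
\big((h\circ\alpha_{j-1})(s_{j}z_{0})-(h\circ\alpha_{j-1})(z_{0})\big)\ .
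$$
Each term of the sum is bounded by an oscillation on one fixed compact set. This
proves (\ref{h}), after increasing $b$.

Put
$$
H_{\xi}(w,z):=\sum_{\gamma}\theta(\gamma w)h_{\gamma,\xi}(z)\ ,\qquad
Q^{0}_{\xi}:=\sigma(\xi)+\re H_{\xi}\ .
$$
The series converges locally uniformly by (\ref{G}) and (\ref{h}). Since
$|\gamma|\leq|\gamma\alpha|+|\alpha|$, on $K\times L$ we have
$$
|H_{\xi}(\alpha w,\alpha z)|\leq C_{L}\|\xi\|e^{2b|\alpha|}\sum_{\gamma}
|\theta(\gamma\alpha w)|e^{b|\gamma\alpha|}\leq C_{K,L}\|\xi\|e^{2b|\alpha|}.
$$
This is (ii). Comparing real parts, we see that
$$
h_{\gamma,\xi}\circ\alpha=h_{\gamma\alpha,\xi\alpha}-h_{\alpha,\xi\alpha}+{\rm const}\ .
$$
Multiply this identity by $\theta(\gamma\alpha w)$ and sum over $\gamma$. It follows that
$H_{\xi}(\alpha w,\alpha z)-H_{\xi\alpha}(w,z)+h_{\alpha,\xi\alpha}(z)$ does not depend on $z$.
Since $\re h_{\alpha,\xi\alpha}=\sigma(\xi)\circ\alpha-\sigma(\xi\alpha)$, we conclude that
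\begin{equation}\label{almost}
Q^{0}_{\xi}(\alpha w,\alpha z)-Q^{0}_{\xi\alpha}(w,z)\ \ \ \mbox{is a function of $w$ alone.}
\end{equation}
Finally, choose $\eta\in C^{\infty}(T_{1}')$ whose translates $\eta\circ\gamma$ form a locally
finite partition of unity, and put
$$
Q_{\xi}(w,z):=\sum_{\gamma}\eta(\gamma w)\,Q^{0}_{\xi\gamma^{-1}}(\gamma w,\gamma z)\ .
$$
The substitution $\gamma\mapsto\gamma\alpha$ gives (\ref{eqv}). By (\ref{almost}) the
difference $\beta_{\xi}:=Q_{\xi}-Q^{0}_{\xi}$ depends only on $w$.\quad$\Box$

\medskip
Take $\phi$ from Lemma \ref{le4} with $\lambda=\|\nu\|$. Taking Levi forms in the variable
$w$ in (\ref{eqv}), we get $\alpha^{*}\Le\beta_{\xi_{0}}=\Le\beta_{\xi_{0}\alpha}$. Choose a
compact set $K\subset T_{1}'$ with $T_{0}'\subset\Gamma_{S}K$. By linearity in $\xi$ and by
(\ref{xi}), on $\alpha K$ we have
$$
|\Le\beta_{\xi_{0}}(v)|\leq C(1+\|\nu(\alpha)\|)|v|^{2}\leq C'\phi\,|v|^{2} .
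$$
Hence for $A>C'/\epsilon$ the function
$$
\Theta:=Q_{\xi_{0}}-A\phi=\psi(z)+\re H_{\xi_{0}}(w,z)+\beta_{\xi_{0}}(w)-A\phi(w)
$$
is strictly plurisubharmonic on $T_{0}'\times D$. It satisfies (iii) with $H=H_{\xi_{0}}$.
On a compact subset of $T_{0}'\times D$, (\ref{eqv}) and (\ref{xi}) give
$$
\Theta(\gamma w,\gamma z)=Q_{\xi_{0}\gamma}(w,z)-A\phi(\gamma w)\leq
C(1+\|\nu(\gamma)\|)-c\big(1+|\gamma|+\|\nu(\gamma)\|\big)^{1+\epsilon},
$$
so (i) holds. Thus Lemma \ref{le3} applies with $N=T_{0}$. Since $T_{0}$ is an arbitrary
inner domain, the Claim and the theorem are proved.\quad$\Box$

\bigskip
\noindent{\bf 2.2. Proof of Theorem \ref{te2}.}
Choose $S$ and an inner domain $T$ containing $X$. Let $a$ be as in Lemma \ref{le2} and
put $b:=a+1$. By (\ref{g}) there is $C$ such that $p:=b\,\partial(\re g)(v)$ satisfies
$|p|\leq C$ for all unit tangent vectors $v$ of $T'$. By $B$-regularity there are a
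neighbourhood $N\subset T$ of $X$ and a smooth function $u:N\to[0,1]$ with
$\Le u(v)>3C^{2}$ for unit $v$. Lift $u$ to $N'$ and put
$$
\phi:=e^{b\re g}(3-e^{u})\ .
$$
Since $\re g$ is pluriharmonic,
$$
\Le\phi(v)=e^{b\re g}\Big(3|p|^{2}-e^{u}\big(|p+\partial u(v)|^{2}+\Le u(v)\big)\Big)<0\ .
$$
So $\Theta(w,z):=\psi(z)-\phi(w)$ is strictly plurisubharmonic on $N'\times D$. By
Lemma \ref{le2} and (\ref{g}), on compact sets
$$
\Theta(\gamma w,\gamma z)\leq C'e^{a|\gamma|}-c\,e^{(a+1)|\gamma|} .
$$
Hence Lemma \ref{le3} applies with $H=0$. Any neighbourhood of $X$ which is relatively
compact in $N$ has the required property.\quad$\Box$

\bigskip
\noindent{\bf 2.3. Proof of Corollary \ref{c1}.}
Here $M'=\{0<\re w<m\}$, and $k\in\mathbb Z=\Gamma$ acts by $w\mapsto w+2\pi ik$. We first
check that $\lambda$ is admissible if and only if
\begin{equation}\label{gr}
{\rm gr}(\lambda):=\limsup_{|k|\to\infty}\frac{\log^{+}\lambda(k)}{|k|}\leq\frac{2\pi^{2}}{m}\ .
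\end{equation}
It suffices to consider strips $S'=\{x_{0}<\re w<x_{0}+m'\}$ with $m'<m$. If (\ref{gr})
holds, a large multiple of
$$
\cosh(\pi\im w/m')\,\sin(\pi(\re w-x_{0})/m')
$$
is a majorant. Conversely, let $\phi$ be a majorant, where we may take $U$ to be a small
disc. Let $\mathcal G$ be the Green function of $S'$. By the minimum principle,
$\phi\geq c\lambda(k)\mathcal G(\cdot,o+2\pi ik)$ outside $U+2\pi ik$. Fix $w_{1}$ with
$\phi(w_{1})<\infty$. Since $\mathcal G(w_{1},o+2\pi ik)\geq c\,e^{-2\pi^{2}|k|/m'}$, we get
${\rm gr}(\lambda)\leq2\pi^{2}/m'$. Now let $m'\to m$.

(a) Take a domain $D_{0}\subset\subset D$ containing $z$ and $f(z)$. Choose $A$ so that all the
functions $u_{k}:=A-\log|J_{f^{k}}|$ are positive on $D_{0}$. Harnack's inequality along
chains of analytic discs gives
$$
u_{k+1}(z)=u_{k}(f(z))-\log|J_{f}(z)|\leq e^{2d_{D_{0}}(z,f(z))}u_{k}(z)+C\ .
$$
By (\ref{J}), the exponential growth rate of $\ell(f^{k})$ as $k\to+\infty$ is therefore at
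most $2d_{D_{0}}(z,f(z))$. This number tends to $2d_{D}(z,f(z))$ as $D_{0}$ increases to $D$.
The same applies to $f^{-1}$, which moves $z$ by the same distance. So $k\mapsto\ell(f^{k})$
satisfies (\ref{gr}), and Theorem \ref{te1} applies.

(b) By (\ref{coc}), $\nu(f^{k})=\sum_{j=0}^{k-1}(f^{*})^{j}\nu(f)$ for $k>0$, and similarly for
$f^{-1}$. Thus ${\rm gr}(\|\nu(f^{k})\|)\leq\log R(f)$, which gives sufficiency.

Suppose that $0<b_{n}(D)<\infty$ and that $E_{m}(f)$ is Stein. For every $f_{1}\in\Aut(D)$ the
isomorphic bundle $E_{m}(f_{1}ff_{1}^{-1})$ is Stein too. By Theorem \ref{te1}, both
$\|\nu(f^{k})\|$ and $\|\nu(f_{1}f^{k}f_{1}^{-1})\|$ satisfy (\ref{gr}). Computing
$\nu(f_{1}f^{k})$ from (\ref{coc}) in two ways, we find
$$
(f^{*})^{k}\nu(f_{1})=f_{1}^{*}\nu(f_{1}f^{k}f_{1}^{-1})+\nu(f_{1})-\nu(f^{k})\ .
$$
So $\|(f^{*})^{k}\nu(f_{1})\|$ satisfies (\ref{gr}). The classes $\nu(f_{1})$ span $V$, whence
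$\log R(f)\leq2\pi^{2}/m$.\quad$\Box$

\bigskip
\noindent{\bf 2.4. Proof of Corollary \ref{c2}.}
(a) Assume that $R(f)=1$ for all $f$, so that all eigenvalues on $V$ have modulus one.
Take a maximal flag of $\Aut(D)$-invariant subspaces of $V\otimes\Co$. On each successive
quotient the operators $f^{*}$ span the full matrix algebra, by Burnside's theorem.
Their traces are bounded and the trace form is nondegenerate, so these operators are
uniformly bounded there. Thus the $f^{*}$ are block triangular with uniformly bounded
diagonal blocks.

Consider any bundle with fibre $D$, and let $S$ and $T$ be as in Section 2.1. Split each
generator of $\Gamma_{S}$ into its block diagonal and strictly triangular parts, and
expand a word in the generators. Terms with at least $p:=\dim V$ strictly triangular
factors vanish. Hence $\|\gamma^{*}|_{V}\|\leq C(1+|\gamma|)^{p}$, and by (\ref{coc})
$$
\|\nu(\gamma)\|\leq C(1+|\gamma|)^{p+1}.
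$$
By (\ref{G}), a multiple of $\re e^{\kappa g}$ is a positive pluriharmonic majorant of
$\|\nu\|$ on $T'$. So (2) holds and the bundle is Stein. The converse follows from
Corollary \ref{c1}(b) with $m$ large.

(b) If $V\neq0$, then $\dim V=1$. The classes $\nu(f)$ have integer periods, so they generate
a lattice in $V$, which is invariant by (\ref{coc}). Hence $f^{*}=\pm1$ on $V$, and (a)
applies.

(c) Let $z_{1},\dots,z_{p}$ be the coordinates which do not vanish on $D$. By
pseudoconvexity, $D$ is stable under shrinking the other coordinates to zero. So $D$
retracts onto $D_{*}:=D\cap(\Co^{p}\times\{0\})\subset(\Co^{*})^{p}$, and
$d\arg z_{1},\dots,d\arg z_{p}$ give a basis of $H^{1}(D,\Ro)$. A monomial automorphism
permutes the hyperplanes $z_{j}=0$, $j>p$. Therefore it preserves $D_{*}$, and its
exponent matrix is block triangular. One diagonal block is a permutation matrix. The
other describes both its restriction to $D_{*}$ and its action on $H^{1}(D,\Ro)$.

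Every component of $\Aut(D)$ contains a monomial automorphism [Sh]. So if all the
eigenvalues in question have modulus one, then $D\in\mathcal S$ by (a). Otherwise, for some
monomial $f$ and large $m$, the closed submanifold of $E_{m}(f)$ with fibre $D_{*}$ is not
Stein by [Z, Section 1.1]. Then $D\notin\mathcal S$.\quad$\Box$

\section{Concluding Remarks.}
When $M$ is an open Riemann surface, Theorem \ref{te1} becomes a convergence test. Let
$\mathcal G_{S'}$ be the Green function of $S'$. Then $\lambda$ is admissible if and only if
$$
\sum_{\gamma\in\Gamma_{S}\setminus\{1\}}\lambda(\gamma)\,\mathcal G_{S'}(o,\gamma o)<\infty
$$
for all domains $S\subset\subset M$ containing $r(o)$. Indeed, if the series converges, then
$1+\sum_{\gamma}\lambda(\gamma)\mathcal G_{S'}(\cdot,\gamma o)$ is a majorant. Conversely,
Lemma \ref{le4}, applied to a larger domain, gives a smooth positive superharmonic
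function $\phi$ on $S'$ with $-\Delta\phi\geq c\lambda(\gamma)$ on small disjoint discs
$\gamma U$. The Riesz decomposition of $\phi$ at $o$ and Harnack's inequality then bound the
series by $C\phi(o)$.

The C\oe ur\'e--L\oe b domain $D_{1}$ is the quotient of a product of two upper half-planes by
a lattice of real translations. It has an automorphism $f$ induced by
$(\zeta_{1},\zeta_{2})\mapsto(R\zeta_{1},\zeta_{2}/R)$ with $R>1$, and by [Z] the bundle $E_{m}(f)$
is Stein exactly when $m\log R\leq2\pi^{2}$. The image of $(i,i)$ is moved by at most
$\frac12\log R$. So the constant $\pi^{2}$ in Corollary \ref{c1}(a) cannot be increased.

The same domain shows that the converse part of Theorem \ref{te1} fails for $b_{n}(D)=0$.
Choose $m_{0}$ with $m_{0}\log R\leq2\pi^{2}$. Realize the universal covering of $A_{m_{0}}$ as
the unit disc $\mathbb D$, with deck generator $s$. On $D=\mathbb D\times D_{1}\subset\Co^{3}$
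consider the automorphisms $f_{1}=({\rm id},f)$ and $f_{2}=(s,f)$. They lie in one
component of $\Aut(D)$, so $\nu(f_{1}^{k})=\nu(f_{2}^{k})$ for all $k$. For large $m$ the manifold
$E_{m}(f_{1})=\mathbb D\times E_{m}(f)$ is not Stein. Thus (2), and with it (1), fails for
both bundles. But $E_{m}(f_{2})$ is a covering of $A_{m}\times E_{m_{0}}(f)$, and so it is Stein
[St]. For such fibres, therefore, no criterion in terms of the base and the classes
$\nu(\gamma)$ alone can exist. In this example the second bundle is Stein because the
quotient of $D$ by the monodromy is Stein. We do not know whether this is the only
possible reason.

\medskip
\noindent{\bf Problem.} {\em Let $D\subset\Co^{n}$ be a bounded pseudoconvex domain with
$b_{1}(D)<\infty$, and let $f\in\Aut(D)$ satisfy $R(f)>1$. Suppose that $E_{m}(f)$ is Stein
for all $m$. Must the quotient of $D$ by the group generated by $f$ be Stein?}

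\end{document}
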